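# Separation of variables for special Lagrangian submanifolds in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joyce constructed special Lagrangian cones and 3-folds in $\mathbb C^3$ whose coordinates are products of solutions of ordinary differential equations. We extend his construction to $\mathbb C^m$ for all $m\ge3$, and enlarge it by a twist that is new even for $m=3$. We prove that the resulting family contains every nondegenerate orthogonal product solution. Twisting gives proper special Lagrangian immersions of $\mathbb R^m$ with volume growth $R^m(\log R)^{m-1}$. The untwisted family contains infinitely many new cones in $\mathbb C^4$ over embedded 3-tori. It also has a zero-curvature representation with spectral parameter.

## 1. Introduction

An immersed $m$-fold in $\mathbb C^m$ is *special Lagrangian* (SL) if it is Lagrangian and $dz_1\wedge\dots\wedge dz_m$ has constant phase on it [HL]. *Congruent* means related by an element of $U(m)\ltimes\mathbb C^m$.

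### Previous results

The main theorem of Joyce's paper [J1, Theorem 5.1] produces SL cones $(r\,y_j(s)z_j(t))_{j=1}^3$ in $\mathbb C^3$ from two systems of ODEs. His Theorem 7.1 generalizes this to SL 3-folds $(x_j(r)y_j(s)z_j(t))_{j=1}^3$. In every case where he closes the link to a torus, one factor is real or there is a one-parameter symmetry group [J1, §5.4]. He asks whether Theorem 7.1 has an integrable systems explanation [J1, §7.2].

For cones in $\mathbb C^3$ much more is now known. McIntosh [Mc] described all torus links by spectral data, and Carberry and McIntosh [CM] found families of every dimension. Links of higher genus were constructed by Haskins and Kapouleas [HK1], and embedded ones by Heller, Ouyang and Pedit [HOP].

In higher dimensions the closest explicit constructions are the following.

- Joyce's *evolving quadrics* [J2], which extend Lawlor's necks [La], are fibred by quadrics in Lagrangian planes. They include cones on immersed copies of $S^a\times S^b\times S^1$.
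- *Twisted* or *spiral products* $(w_1(t)f_1(x),w_2(t)f_2(y))$ combine two minimal Legendrians [CLU, HK2]. Li and Zhang [LZ] obtain embedded products from embedded factors.
- Other families have continuous symmetry [HL, J3, Mi1].

Each of these uses at most one nonlinear ODE system per step. There is also a Baker–Akhiezer method for minimal Lagrangians with diagonal metric in projective space [Mi2, Ry]. I know of no earlier extension of Joyce's two theorems to all dimensions, and no converse to them.

### Results

Fix $m\ge3$, real numbers $a_1<\dots<a_m$, and a *twist* $\kappa\in\mathbb R$. Put
$$P(x)=\prod_j(x-a_j),\qquad b_j=1+i\kappa a_j,\qquad \ell_j(p,q)=p-a_jq .$$
Let $\varepsilon_{jk}=1$ for $j\le k$ and $\varepsilon_{jk}=-1$ for $j>k$. For each $k=1,\dots,m$, consider complex functions $y_{1k},\dots,y_{mk}$ and a plane curve $Z_k=(p_k,q_k)$, all depending on one variable $s_k$, such that
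$$y_{jk}'=\varepsilon_{jk}\,b_j\prod_{n\ne j}\overline{y_{nk}},\tag{1}$$
$$|y_{jk}|^2=\varepsilon_{jk}\,\ell_j(Z_k).\tag{2}$$
Solutions are taken on their maximal intervals. Write $W_k=\prod_jy_{jk}$ and define
$$\Phi_j(s_1,\dots,s_m)=\frac{1}{b_j\sqrt{|P'(a_j)|}}\prod_{k=1}^m y_{jk}(s_k).\tag{3}$$

**Theorem A (construction).** *If a solution of (1) satisfies (2) at one time, it does so at all times for a suitable curve $Z_k$. The vectors $\partial_k\Phi$ are then Hermitian orthogonal, $\det(\partial_k\Phi_j)$ is real, and*
$$|\partial_k\Phi|^2=\prod_{l\ne k}|p_kq_l-p_lq_k|.\tag{4}$$
*So $\Phi$ is an SL immersion wherever the $Z_k$ are pairwise linearly independent.*

*If $\kappa=0$, the $q_k$ are constant. If moreover $q_1=\dots=q_{m-1}=1$, then*
$$\Psi_j=|P'(a_j)|^{-1/2}\prod_{k<m}y_{jk}(s_k)\tag{5}$$
*maps into $S^{2m-1}$, and the cone over $\Psi$ is SL.*

Joyce's Theorems 5.1 and 7.1, with nonzero coefficients, are the case $m=3$, $\kappa=0$ (see §3). The next theorem shows that the ansatz cannot be enlarged further.

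**Theorem B (classification).** *Let $\Phi_j=\prod_kf_{jk}(s_k)$ be an SL immersion of an open box into $\mathbb C^m$ with orthogonal coordinate lines. Suppose the $f_{jk}$ are smooth and all $f_{jk}$, $f_{jk}'$ are nowhere zero. Then near each point of a dense open set, one of the following holds.*

1. *$\Phi$ is given by (1)–(3), up to permuting indices, reparametrizing each $s_k$, and applying a diagonal unitary map.*
2. *The image is locally invariant under the diagonal torus of $SU(m)$, so it is one of the Harvey–Lawson examples [HL, III.3.A].*

Twisted solutions behave quite differently from Joyce's. They give proper immersions without any closing condition.

**Theorem C (twisted solutions).** *Let $\kappa\neq0$. Suppose that all $y_{jk}(0)\ne0$ and that each $p_k^2+\kappa^{-2}q_k^2$ has zero derivative at $s_k=0$. Then $\Phi$ is a proper SL immersion of a box diffeomorphic to $\mathbb R^m$. Its image $L$ satisfies*
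$$\operatorname{Vol}(L\cap B_R)\asymp R^m(\log R)^{m-1}\qquad(R\to\infty).$$
*No nontrivial one-parameter subgroup of $U(m)\ltimes\mathbb C^m$ preserves $L$, and $L$ is not congruent to any example with $\kappa=0$. For $m=3$ it is not congruent to any 3-fold of [J1, Theorem 7.1].*

The remaining results concern $\kappa=0$. In that case each $A_k=\operatorname{Im}W_k$ is constant.

**Theorem D (embedded links).** *For $m=4$, the maps (5) give infinitely many pairwise noncongruent embedded special Legendrian 3-tori in $S^7$ with $A_1=A_3\ne0$ and $p_1,p_3$ nonconstant. These tori have no nonzero local Killing fields. Even locally, they are neither links of evolving quadrics nor spiral products.*

For the last theorem, let $\kappa=0$, all $q_k=1$, and all $A_k\ne0$. Put $u_k=p_k$, $h_k=\prod_{l\ne k}|u_k-u_l|^{1/2}$, and
$$\Gamma=\{(t,\lambda)\in\mathbb C^m\times\mathbb C:\ t_k^2=A_k^2+(-1)^{m-k}\lambda\ \text{ for all }k\}.$$
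For $m=3$ and $A_1^2\ne A_3^2$, this is an affine curve of genus one. Let $w_k^\pm=(\tfrac12u_k'\pm it_k)/h_k$. Define trace-free matrices $U_l$ by
$$(U_l)_{kk}=\frac{it_l}{u_k-u_l},\qquad (U_l)_{lk}=\frac{h_lw_k^-}{u_k-u_l},\qquad (U_l)_{kl}=-\frac{h_lw_k^+}{u_k-u_l}\qquad(k\ne l),\tag{6}$$
with all other off-diagonal entries zero. Put $X_{kl}=u_k\delta_{kl}-w_k^+w_l^-$.

**Theorem E (spectral parameter).** *For every $(t,\lambda)\in\Gamma$, the form $\mathcal U=\sum_lU_l\,ds_l$ satisfies*
$$d\,\mathcal U+\mathcal U\wedge\mathcal U=0,\qquad dX=[X,\mathcal U],\qquad\det(xI-X)=P(x)+\lambda .$$
*For small real $\lambda$ it integrates to a family of complete SL immersions $\Phi^\lambda$ with $\Phi^0=\Phi$. They all induce the same metric, and no two of these maps differ by a Euclidean isometry.*

Theorem E gives analogues of the flat connections, polynomial Killing field and spectral curve that Joyce found for his cones. In this sense it answers his question about Theorem 7.1. I do not address his broader question whether the SL equation itself is integrable, or his closing problem in $\mathbb C^3$.

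For $\kappa=0$, equation (1) is the ODE of [La, J2]. The $u_k$ are then Jacobi's ellipsoidal coordinates in the variables $|z_j|$, which are also the orthotoric coordinates of [ACG].

## 2. The construction

Write $\langle z,w\rangle=\sum z_j\bar w_j$. For a polynomial $N$ of degree at most $m-1$, Lagrange interpolation gives
$$\sum_j\frac{N(a_j)}{P'(a_j)(x-a_j)}=\frac{N(x)}{P(x)},\qquad \sum_j\frac{N(a_j)}{P'(a_j)}=\text{coefficient of }x^{m-1}\text{ in }N.\tag{7}$$
We have $\prod_k\varepsilon_{jk}=(-1)^{j-1}$ and $|P'(a_j)|=(-1)^{m-j}P'(a_j)$. So (2) and (3) imply
$$|b_j\Phi_j|^2=\frac{(-1)^{m-1}}{P'(a_j)}\prod_k\ell_j(Z_k).\tag{8}$$

**Lemma 1.** *Suppose nowhere zero functions $y_{jk}$ satisfy (2) and $y_{jk}'/y_{jk}=\xi_kb_j/\ell_j(Z_k)$, for some complex functions $\xi_k(s_k)$. Define $\Phi$ by (3). Then the $\partial_k\Phi$ are Hermitian orthogonal, and $\det(\partial_k\Phi_j)$ is a real multiple of $\prod_k\xi_kW_k$.*

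*Proof.* We have $\partial_k\Phi_j=\xi_kb_j\Phi_j/\ell_j(Z_k)$. By (8),
$$\langle\partial_k\Phi,\partial_l\Phi\rangle=(-1)^{m-1}\xi_k\bar\xi_l\sum_j\frac{\prod_n\ell_j(Z_n)}{P'(a_j)\,\ell_j(Z_k)\,\ell_j(Z_l)}.\tag{9}$$
For $k\ne l$ the summand is $N(a_j)/P'(a_j)$ with $\deg N\le m-2$, so the sum vanishes by (7). The determinant equals $\prod_k\xi_k\cdot\prod_jb_j\Phi_j\cdot\det(1/\ell_j(Z_k))$, and $\prod_jb_j\Phi_j$ is a positive multiple of $\prod_kW_k$. ∎

**Proof of Theorem A.** Equation (1) gives
$$(|y_{jk}|^2)'=2\varepsilon_{jk}\operatorname{Re}(b_j\overline{W_k})=2\varepsilon_{jk}(\operatorname{Re}W_k+\kappa a_j\operatorname{Im}W_k).$$
So (2) persists if we define $Z_k$ by
$$p_k'=2\operatorname{Re}W_k,\qquad q_k'=-2\kappa\operatorname{Im}W_k.\tag{10}$$

By (1), $\partial_k\Phi$ is a polynomial in the $y$'s and their conjugates. It therefore suffices to prove the stated identities on the dense subset of (2) where all $y_{jk}$ and $q_k$ are nonzero. There Lemma 1 applies with $\xi_k=\overline{W_k}$. It gives orthogonality and a real determinant.

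For $l=k$, evaluate the sum in (9) using (7) with $N(x)=\prod_{n\ne k}(p_n-xq_n)$ and $x=p_k/q_k$. The sum equals
$$\frac{\prod_{n\ne k}(p_nq_k-p_kq_n)}{\prod_j\ell_j(Z_k)} .$$
The denominator is $\pm|W_k|^2$, which proves (4).

For the last assertion, $|\Psi_j|^2=(-1)^{m-1}\prod_{k<m}(p_k-a_j)/P'(a_j)$. So $|\Psi|=1$ by (7). Take $q_m=0$ and $y_{1m}=\dots=y_{mm}=y$, where $y>0$ solves $y'=y^{m-1}$. Then $\Phi=y\Psi$ is the cone over $\Psi$. ∎

### The untwisted case

Let $\kappa=0$. Then $W_k'=\sum_j\varepsilon_{jk}\prod_{n\neq j}|y_{nk}|^2$ is real, so $A_k=\operatorname{Im}W_k$ is constant. If $q_k=1$ and $u_k=p_k$, then $W_k=\frac12u_k'+iA_k$ and
$$(u_k')^2=4\big((-1)^{m-k}P(u_k)-A_k^2\big),\qquad u_k''=2(-1)^{m-k}P'(u_k),\qquad(\arg y_{jk})'=\frac{-A_k}{u_k-a_j}.\tag{11}$$

For $k<m$ we have $u_k\in[a_k,a_{k+1}]$, and $P$ has exactly one critical point there. Hence $u_k$ is constant or periodic. Two vectors with the same moduli $|y_j|$ and the same product differ by a diagonal element of $SU(m)$, and such elements preserve (1). So there are $T_k>0$ and a diagonal $M_k\in SU(m)$ with
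$$y_{\bullet k}(s+T_k)=M_k\,y_{\bullet k}(s)\qquad(k<m).\tag{12}$$

Finally, let $k\ne l$ and $q_k=q_l=1$. From $\partial_k\Phi_j=\overline{W_k}\Phi_j/(u_k-a_j)$ and partial fractions,
$$\partial_k\partial_l\Phi=\frac{\overline{W_l}\,\partial_k\Phi-\overline{W_k}\,\partial_l\Phi}{u_l-u_k}.\tag{13}$$
The same formula holds for $\Psi$.

## 3. Classification

For a Lagrangian immersion, orthogonal coordinate vectors are automatically Hermitian orthogonal.

**Lemma 2.** *Let $\Phi_j=\prod_kf_{jk}(s_k)$ be an SL immersion of a box containing $0$, with orthogonal coordinate lines and nowhere zero $f_{jk}$. Suppose there are pairwise independent real linear forms $\ell_j$ on $\mathbb R^2$, a vector $B\in\mathbb C^2$, curves $Z_k(s_k)$ in $\mathbb R^2$ avoiding all $\ker\ell_j$, and complex functions $\xi_k(s_k)$, such that*
$$\frac{f_{jk}'}{f_{jk}}=\frac{\xi_k\,\ell_j(B)}{\ell_j(Z_k)},\qquad\frac{|f_{jk}|^2}{\ell_j(Z_k)}\ \text{ is constant}.\tag{14}$$
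*Then alternative 1 of Theorem B holds. If $B$ is real, it holds with $\kappa=0$.*

*Proof.* Since $\Phi$ is an immersion, $\xi_k$ and $\ell_j(B)$ are nonzero. The form of (14) is preserved by linear changes of $\mathbb R^2$, by real rescalings of each $\ell_j$ and each $Z_k$, and by complex rescalings of $B$.

Rescale $B$ so that all $\ell_j(\operatorname{Re}B)\ne0$, making $B$ real if that is possible. Choose coordinates in which $B=(1,-i\kappa)$, and rescale so that $\ell_j(1,0)=1$. After reordering, $\ell_j=p-a_jq$ with $a_1<\dots<a_m$, and $\ell_j(B)=b_j$.

For $k\ne l$, orthogonality reads $\sum_j|b_j\Phi_j|^2/(\ell_j(Z_k)\ell_j(Z_l))=0$. So the sign vectors of $(\ell_j(Z_k))_j$ and $(\ell_j(Z_l))_j$ are neither equal nor opposite. The lines $\ker\ell_j$ cut the plane into $2m$ sectors, whose sign vectors are $\pm(\varepsilon_{jk})_j$ for $k=1,\dots,m$. After reordering the $Z_k$ and changing their signs, we therefore have $\varepsilon_{jk}\ell_j(Z_k)>0$.

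Put $y_{jk}=|\ell_j(Z_k(0))|^{1/2}f_{jk}/f_{jk}(0)$. These functions satisfy the hypotheses of Lemma 1. Let $\widehat\Phi$ be the corresponding map (3). Then $\Phi=D\widehat\Phi$ for a constant diagonal matrix $D$.

Both $(\partial_k\Phi)$ and $(\partial_k\widehat\Phi)$ are Hermitian orthogonal bases, so $\partial_1\widehat\Phi$ is an eigenvector of $D^*D$. It has no zero entries, so $D^*D$ is scalar. After rescaling $y_{\bullet1}$, $Z_1$ and $\xi_1$, the matrix $D$ is unitary.

By Lemma 1 and the SL condition, $\sum_k\arg(\xi_kW_k)$ is constant. The summands depend on different variables, so each is constant. Multiply $y_{1k}$ by a unit constant so that $\xi_kW_k>0$. Then reparametrize $s_k$ so that $\xi_k=\overline{W_k}$. This gives (1). ∎

**Proof of Theorem B.** Products and quotients of vectors are taken componentwise, and $\mathbf 1=(1,\dots,1)$.

Suppose first that the ratios $|\Phi_j|/|\Phi_n|$ are constant on an open set. Then the functions $\sum w_j|z_j|^2$ vanish on its image for all $w$ in some hyperplane of $\mathbb R^m$. Their Hamiltonian vector fields are tangent to the image, because it is Lagrangian. Constancy of the phase forces $\sum w_j=0$. This is alternative 2.

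It remains to treat a point, say $0$, where some ratio has nonzero differential. Put
$$g_k=(f_{jk}'/f_{jk})_j,\qquad \beta_k=g_k(0),\qquad \rho_k=\big(|f_{jk}|^2/|f_{jk}(0)|^2\big)_j .$$
After reordering, $a:=\operatorname{Re}\beta_m$ is not a multiple of $\mathbf 1$. Use the Hermitian product $(x,y)=\sum_j|\Phi_j(0)|^2x_j\bar y_j$. Orthogonality says
$$\Big(\rho_kg_k\prod_{n\ne k,l}\rho_n,\ \rho_lg_l\Big)=0\qquad(k\ne l).$$
In particular, the $\beta_k$ form an orthogonal basis. Letting just one variable be nonzero gives
$$\rho_kg_k=\zeta_k(s_k)\,\beta_k,\qquad \rho_n\beta_k\in\operatorname{span}_{\mathbb C}(\beta_k,\beta_n)\quad(n\ne k),\tag{15}$$
for some scalar functions $\zeta_k$.

Take $n=m$ in (15) and differentiate at $0$. For $k<m$ we get
$$(x_k\mathbf 1-a)\beta_k=c_k\beta_m,\qquad x_k=\frac{(a\beta_k,\beta_k)}{(\beta_k,\beta_k)}\in\mathbb R,\quad c_k\in\mathbb C .$$
Here $c_k\ne0$, since $\beta_k$ has no zero entry and $a\notin\mathbb R\mathbf 1$. Hence $x_k\neq a_j$ for all $j$, and $\beta_k=c_k\beta_m/(x_k\mathbf 1-a)$. The entries $a_j$ are distinct, since otherwise the invertible matrix $(\beta_{jk})$ would have two proportional rows.

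Let $V=\operatorname{span}_{\mathbb R}(\mathbf 1,a)$. Applying (15) to $\rho_m\beta_1$ and to $\rho_k\beta_m$ gives
$$\rho_m\in V,\qquad (x_k\mathbf 1-a)\rho_k\in V\quad(k<m).$$
Put $\ell_j=p-a_jq$. Then $\rho_{jk}=\ell_j(Z_k)/\ell_j(Z_k(0))$ for curves $Z_k$ with $Z_m(0)=(1,0)$ and $Z_k(0)=(x_k,1)$ for $k<m$. With $c_m=1$ and $\xi_k=c_k\zeta_k$, we obtain
$$g_{jk}=\xi_k\beta_{jm}/\ell_j(Z_k).$$
This is (14), provided that $\operatorname{Im}\beta_m\in V$.

From $2\operatorname{Re}g_k=(\log\rho_k)'$ we get $\operatorname{Re}(\xi_k\beta_m)\in V$. If some $\xi_k$ takes a nonreal value, then $\operatorname{Im}\beta_m\in V$. Otherwise $\Phi_j=\Phi_j(0)\exp(\beta_{jm}v_j)$ for real local coordinates $v_1,\dots,v_m$. The phase is then $\sum_jv_j\operatorname{Im}\beta_{jm}$ plus a constant, so $\operatorname{Im}\beta_m=0$. In both cases Lemma 2 applies. ∎

### Comparison with Joyce's theorems

Theorem 7.1 of [J1] uses mutually orthogonal nonzero vectors $\alpha,\beta,\gamma\in\mathbb R^3$ with $\sum\alpha_j\beta_j\gamma_j=0$. The first factor satisfies $x_1'=\alpha_1\overline{x_2x_3}$ and its cyclic permutations, with $|x_j|^2=\alpha_ju+1$. The other two factors use $\beta$ and $\gamma$. Theorem 5.1 of [J1] is the conical case, with $\alpha=\mathbf 1$.

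Suppose all nine coefficients are nonzero. Joyce's conditions say that $\mathbf 1,1/\alpha,1/\beta,1/\gamma$ lie in the plane $(\alpha\beta\gamma)^\perp$. This plane is $\operatorname{span}(\mathbf 1,a)$ for some $a$ with distinct entries. Hence $|x_j|^2/\alpha_j=\ell_j(Z)$ and $x_j'/x_j=\overline{x_1x_2x_3}/\ell_j(Z)$, and likewise for the other factors. Lemma 2 applies with $B=(1,0)$ and gives $\kappa=0$. The reparametrizations are linear, so the identification holds on the maximal domains.

If a coefficient vanishes, Joyce's conditions force one of two cases, up to reordering.

- $\alpha\parallel(1,0,0)$ and $\beta_1=\gamma_1=0$. The 3-fold is invariant under translations.
- $\alpha\parallel(1,-1,0)$, $\beta_1=\beta_2$ and $\gamma_1=\gamma_2$. It is invariant under a circle, as in [J1, §5.4(c)].

*Remark.* In Joyce's notation, twisting multiplies the $j$-th equation of all three systems by $e^{i\tau_j}$. The constraint becomes $|x_j|^2=1+\alpha_j\operatorname{Re}(e^{i\tau_j}\bar u)$ with $u$ complex, and the cubic condition becomes $\sum e^{i\tau_j}\alpha_j\beta_j\gamma_j=0$. So his equation on the frame $\alpha,\beta,\gamma$ relaxes to the triangle inequalities for the numbers $|\alpha_j\beta_j\gamma_j|$. An example is $(-1,2,2)$, $(2,-1,2)$, $(2,2,-1)$ with $\tau_j=2\pi j/3$.

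## 4. Proof of Theorem C

**Step 1: one factor.** Drop the index $k$, and identify $Z=(p,q)$ with $p-iq/\kappa\in\mathbb C$. Then $\ell_j(Z)=\operatorname{Re}(b_j\bar Z)$, and (10) becomes $Z'=2W$. Write
$$Z=re^{i\theta},\qquad W=|W|e^{i(\theta+\psi)},\qquad \tau_j=\arg b_j,\qquad v(\theta)=\prod_j|\cos(\tau_j-\theta)| .$$
The angle $\theta$ starts in an open interval between consecutive zeros of $v$, on which $\log v$ is strictly concave. For different $k$ these intervals are disjoint modulo $\pi$.

Define $t$ by $dt/ds=2|W|/r$ and $t(0)=0$, and let a dot denote $d/dt$. Equation (1) gives
$$\dot Z/Z=e^{i\psi},\qquad \dot y_j/y_j=\tfrac12e^{-i\psi}\big(1+i\tan(\tau_j-\theta)\big).\tag{16}$$
Summing over $j$ and taking imaginary parts,
$$\dot\theta=\sin\psi,\qquad\dot\psi=-\big(\tfrac m2+1\big)\sin\psi+\tfrac12(\log v)'(\theta)\cos\psi .$$
Therefore $E=\sqrt{v(\theta)}\cos\psi$ satisfies
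$$\dot E=\big(\tfrac m2+1\big)\sqrt v\,\sin^2\psi\ge0 .$$

By hypothesis $\cos\psi(0)=0$, so $E(0)=0$ and $\dot E(0)>0$. Thus $|E|\ge c>0$ outside a small interval around $0$, and there $v\ge c^2$ and $|\cos\psi|\ge c$. It follows that:

- the solution exists for all $t\in\mathbb R$;
- $\theta$ stays in a compact subset of its interval;
- outside that small interval, $\operatorname{sign}(t)\,\dot r/r\in[c,1]$.

Since $r\to\infty$ at both ends, the $t$-line covers the maximal $s$-interval.

By LaSalle's invariance principle, the forward limit set of $(\theta,\psi)$ is an invariant subset of $\{\cos\psi=1\}$. On it $(\log v)'=0$. So as $t\to+\infty$, we have $e^{i\psi}\to1$, and $\theta$ tends to the unique critical point $\theta^*$ of $v$ in the interval.

**Step 2: properness and volume.** By Step 1, (8) and (4),
$$|\Phi_j|^2\asymp\prod_lr_l,\qquad|\partial\Phi/\partial s_k|^2\asymp r_k^{m-2}\prod_lr_l,\qquad ds_k/dt_k\asymp r_k^{1-m/2}.$$
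Hence $\Phi$ is a proper immersion of $\mathbb R^m$, and its metric is comparable to $(\prod_lr_l)\sum_kdt_k^2$.

After a bi-Lipschitz change of variable $t_k\mapsto\eta_k$, we have $\log r_k=|\eta_k|+O(1)$. So the volume of $\Phi^{-1}(B_R)$ is comparable to
$$\int_{\sum|\eta_k|\le2\log R+O(1)}e^{\frac m2\sum|\eta_k|}\,d\eta\ \asymp\ R^m(\log R)^{m-1}.$$

It remains to control multiplicity. Since $\Phi$ is a proper analytic immersion, finitely many sheets pass near each point of $L$. Two sheets through a point either have the same germ there or meet nearby in a nowhere dense null set. So the number of sheets having the same germ as the sheet at $s$ is finite and locally constant in $s$, hence constant. The estimate therefore also holds for $L\cap B_R$.

**Step 3: symmetries.** Suppose a one-parameter subgroup of $U(m)\ltimes\mathbb C^m$ preserves $L$. Its Hamiltonian
$$Q(z)=\sum_{j,n}H_{jn}z_j\bar z_n+\operatorname{Re}\sum_jc_jz_j$$
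is then constant along $\Phi$. We show that $Q=0$.

Put $\nu_{jk}=\tan(\tau_j-\theta_k^*)$ and $\nu_j=(\nu_{jk})_k\in\mathbb R^m$. The matrix with entries
$$1+i\nu_{jk}=\frac{b_je^{-i\theta_k^*}}{\ell_j(e^{i\theta_k^*})}$$
is a homogeneous Cauchy matrix with rescaled rows and columns. So its rows $\mathbf 1+i\nu_j$ are linearly independent. Also $\sum_j\nu_j=0$, because each $\theta_k^*$ is a critical point of $v$. Two facts follow.

- The vectors $\nu_j-\nu_n$, for $j\ne n$, are distinct and nonzero.
- The $2m$ vectors $\pm\nu_j$ are distinct. Indeed, if $\nu_j+\nu_n=0$, then the sum of rows $j$ and $n$ is $2/m$ times the sum of all rows. This is impossible for $m\ge3$.

By (16), along some sequence $T\to\infty$,
$$\frac{\Phi_j(T\mathbf 1+t)}{|\Phi(T\mathbf 1)|}\longrightarrow C_j\,e^{(\mathbf 1+i\nu_j)\cdot t/2},\qquad C_j\ne0.\tag{17}$$
The quadratic part of $Q$ vanishes on this limit. By the first fact, $H$ is diagonal.

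By (8), the quadratic part of $Q\circ\Phi$ is now a symmetric multilinear form
$$G(Z_1,\dots,Z_m)=\sum_jH_j'\prod_k\ell_j(Z_k),$$
where $H_j'$ is a nonzero constant times $H_{jj}$. Divide $Q\circ\Phi$ by $r_k$, and let $t_k\to\infty$ with the other variables fixed. This gives $G(Z_1,\dots,e^{i\theta_k^*},\dots,Z_m)=0$.

Each curve $Z_l$ spans $\mathbb R^2$, and so do $e^{i\theta_1^*},e^{i\theta_2^*}$. By symmetry, $G=0$. Evaluating $G$ on vectors from the kernels of all but one of the $\ell_j$ gives $H=0$. Finally, (17) and the second fact give $c_j=0$ for all $j$.

**Step 4: comparison with $\kappa=0$.** Suppose $L$ is congruent to the image $L'$ of an untwisted solution. For $k<m$, condition (2) forces $q_k>0$, so after a dilation we may take $q_k=1$. The set $L'$ is closed and invariant under the matrices $M_k$ of (12). By Step 3 they generate a finite group. Hence $L'$ is swept out while $s_1,\dots,s_{m-1}$ range over a compact box.

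If $q_m=A_m=0$, then $L'$ is a cone over a set of finite volume. Otherwise $p_m''=2\sum_j\prod_{n\ne j}\ell_n(Z_m)$ has a positive lower bound, so $p_m$ is proper on its interval. We also have $|\Phi|^2=p_m+O(1)$, and $|p_m'|\asymp p_m^{m/2}$ for large $p_m$. By (4), the volume density is $O((1+|p_m|)^{m-1})$.

In both cases $\operatorname{Vol}(L'\cap B_R)=O(R^m)$, contradicting Step 2. By §3, each of Joyce's 3-folds either is untwisted or has a one-parameter symmetry group. ∎

## 5. Proof of Theorem D

We arrange that the first and third factors have the same monodromy up to sign, so that they close simultaneously. We then work at small amplitude, as is done for a single ODE in [J2, LZ].

**Step 1: the solutions.** Let $0<\delta<\rho<1$ and put
$$c_\pm=\sqrt{1\pm\rho},\qquad(a_1,a_2,a_3,a_4)=(-c_+,-c_-,c_-,c_+),\qquad A=\sqrt{\rho^2-\delta^2}.$$
Then $P(x)=(x^2-1)^2-\rho^2$. Define $u(s)$ and $\sigma(s)$ by
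$$u=\sqrt{1+\delta\cos\sigma},\qquad\sigma'=4u,\qquad\sigma(0)=0,$$
and define $T$ by $\sigma(T)=2\pi$. Then $u'=-2\delta\sin\sigma$ and $u''=-2P'(u)$. So $u_3=u(s_3)$ and $u_1=-u(s_1)$ solve (11) with $A_1=A_3=A$.

For the second factor take a real solution $x_j=y_{j2}$ with $x_1,x_4>0$. By (1), the point $(x_2,x_3)$ rotates monotonically on the circle $x_2^2+x_3^2=2c_-$, and $x_1,x_4$ are functions of $x_2^2$. Let $T_2$ be the time for half a turn.

Since $u_1<u_2<u_3$, the map $\Psi:\mathbb R^3\to S^7$ is a special Legendrian immersion. Put
$$\varphi_j(s)=-A\int_0^s\frac{ds}{u-a_j},\qquad \Theta_j=\varphi_j(s_3)-\varphi_{5-j}(s_1).$$
By (11), there are constants $C_j\ne0$ with
$$\Psi_j=C_j\,x_j(s_2)\,|u_1-a_j|^{1/2}\,|u_3-a_j|^{1/2}\,e^{i\Theta_j}.$$

**Step 2: closing.** Define the odd functions
$$f_+=\varphi_1+\varphi_4,\quad f_-=-\varphi_2-\varphi_3,\quad g_+=\varphi_4-\varphi_1,\quad g_-=\varphi_2-\varphi_3 .$$
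Direct computation gives
$$\frac{df_\pm}{d\sigma}=\frac{K_\pm}2,\qquad\frac{dg_\pm}{d\sigma}=\frac{c_\pm K_\pm}{2u},\qquad K_\pm=\frac{A}{\rho\mp\delta\cos\sigma}=1\pm\frac\delta\rho\cos\sigma+O(\delta^2).\tag{18}$$
The mean of $K_\pm$ over $\sigma\in[0,2\pi]$ is exactly $1$. So $f_\pm$ is increasing, $f_\pm(s+T)=f_\pm(s)+\pi$, and $f_\pm(nT/2)=n\pi/2$ for $n\in\mathbb Z$.

Write $g_\pm(T)=\pi\alpha_\pm$. The functions $\alpha_\pm(\rho,\delta)$ are analytic for $|\delta|<\rho$. Using $u^{-1}=1-\frac\delta2\cos\sigma+\frac38\delta^2\cos^2\sigma+O(\delta^3)$, we find
$$\alpha_\pm=c_\pm\Big(1\mp\frac{\delta^2}{4\rho}+\frac{3\delta^2}{16}+O(\delta^3)\Big),\qquad\alpha_+^2+\alpha_-^2=2-\frac{\delta^2}4+O(\delta^3).\tag{19}$$
By the implicit function theorem, the equation $\alpha_+=2\alpha_-$ defines an analytic curve $\rho=\frac35+O(\delta^2)$. From now on we stay on this curve and write $\alpha=\alpha_-$. By (19), $\alpha$ is not constant. So it is rational for a dense set of small $\delta>0$, with unbounded denominators.

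The translation $s_3\mapsto s_3+T$ multiplies $\Psi$ by
$$M=\exp\Big(\tfrac{\pi i}2\operatorname{diag}(1-2\alpha,\ \alpha-1,\ -\alpha-1,\ 1+2\alpha)\Big)\in SU(4).$$
Since $\varphi_j(T)+\varphi_{5-j}(T)=\pm\pi$, the translation $s_1\mapsto s_1+T$ multiplies $\Psi$ by $-M$. The translation $s_2\mapsto s_2+T_2$ multiplies it by $\operatorname{diag}(1,-1,-1,1)$.

Let $\Lambda$ be the kernel of the resulting homomorphism $T\mathbb Z\times T_2\mathbb Z\times T\mathbb Z\to SU(4)$. For rational $\alpha$ it has finite index, and $\Psi$ descends to the torus $\mathbb R^3/\Lambda$. The index tends to infinity with the denominator of $\alpha$. The volume of one cell $[0,T]\times[0,T_2]\times[0,T]$ is bounded below for small $\delta$. So the volumes of these tori are unbounded.

**Step 3: embeddedness.** Put
$$\chi_+=3\varphi_1+4\varphi_2+\varphi_4,\qquad\chi_-=\varphi_1+4\varphi_3+3\varphi_4 .$$
Then $\chi_\pm=2(f_+-f_-)\pm(2g_--g_+)$. These functions are odd and $T$-periodic, so they vanish on $\frac T2\mathbb Z$. By (18), and because $c_+=2c_-+O(\delta^2)$,
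$$\chi_\pm=\delta k_\pm\sin\sigma+O(\delta^2),\qquad k_\pm=\tfrac{10}3\big(1\mp\sqrt{2/5}\big).\tag{20}$$
Put $\Xi_\pm=\chi_\pm(s_3)-\chi_\mp(s_1)$. Up to additive constants, $\Xi_+$ is the argument of $\Psi_1^3\Psi_2^4\Psi_4$ and $\Xi_-$ is the argument of $\Psi_1\Psi_3^4\Psi_4^3$. At every point, at least one of these two monomials is nonzero.

*Claim. Let $\delta>0$ be small. If $f_+(s_3)-f_+(s_1)\in\frac\pi2\mathbb Z$ and one of $\Xi_\pm$ vanishes, then $s_1,s_3\in\frac T2\mathbb Z$.*

By periodicity we may assume $f_+(s_3)-f_+(s_1)=n\pi/2$ with $n\in\{0,1\}$. Write $\sigma_k=\sigma(s_k)$. This equation makes $\sigma_3-\sigma_1$ an analytic function of $(\sigma_1,\delta)$, periodic in $\sigma_1$. That function equals $n\pi$ when $\delta=0$ or $\sigma_1\in\pi\mathbb Z$.

So along this curve $\Xi_\pm$ is analytic in $(\sigma_1,\delta)$, periodic in $\sigma_1$, and divisible by $\delta\sin\sigma_1$. By (20),
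$$\Xi_\pm=\delta\sin\sigma_1\,\big((-1)^nk_\pm-k_\mp+O(\delta)\big)$$
uniformly in $\sigma_1$. Since $|k_+|\ne|k_-|$, the claim follows.

Now suppose $\Psi(s)=\Psi(\tilde s)$. The moduli $|\Psi_j|$ determine the cubic $\prod_k(x-u_k)$ at four points, so they determine $u_1,u_2,u_3$. Hence $\tilde s_1\equiv\pm s_1$ and $\tilde s_3\equiv\pm s_3$ modulo $T$. Comparing the arguments of $\Psi_1\Psi_4$ gives
$$f_+(\tilde s_3)-f_+(\tilde s_1)\equiv f_+(s_3)-f_+(s_1)\pmod{2\pi}.\tag{21}$$

If exactly one sign is negative, say that of $s_k$, then (21) gives $2f_+(s_k)\in\pi\mathbb Z$. So $s_k\in\frac T2\mathbb Z$.

If both signs are negative, then (21) gives $f_+(s_3)-f_+(s_1)\in\frac\pi2\mathbb Z$. Also $\Xi_\pm(\tilde s)=-\Xi_\pm(s)$, so one of $2\Xi_\pm(s)$ lies in $2\pi\mathbb Z$. It is $O(\delta)$, so it vanishes, and the claim applies.

In all cases we conclude that $\tilde s_1=s_1+n_1T$ and $\tilde s_3=s_3+n_3T$ with $n_1,n_3\in\mathbb Z$.

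Put $N=(-M)^{n_1}M^{n_3}$, so that $N_{jj}\,x_j(\tilde s_2)=x_j(s_2)$. Since $x_1,x_4>0$, we have $N_{11}=N_{44}=1$. Since $(x_2,x_3)\ne0$ and $\det N=1$, we have $N_{22}=N_{33}=\pm1$. Hence $\tilde s_2-s_2=n_2T_2$ with $(-1)^{n_2}=N_{22}$, and so $\tilde s-s\in\Lambda$.

Thus the tori are embedded. Their volumes are unbounded, so infinitely many are pairwise noncongruent.

**Step 4: local geometry.** Put $v=u_2-u_1$, $w=u_3-u_2$ and $z=v+w$. By (4), the metric is $\sum h_k^2ds_k^2$ with $(h_1^2,h_2^2,h_3^2)=(vz,vw,wz)$.

Let $C=\operatorname{Re}\langle\mathrm{II}(\cdot,\cdot),i\,\cdot\rangle$ be the cubic form, which is symmetric and trace-free. In the frame $e_k=\partial_k/h_k$, equation (13) gives $C_{123}=0$ and $C_{kkl}=A_l/(h_l(u_k-u_l))$ for $k\ne l$. Since $A_2=0$, the nonzero components are
$$(C_{221},C_{331},C_{111})=\frac A{h_1}\Big(\frac1v,\ \frac1z,\ -\frac1v-\frac1z\Big),\qquad(C_{223},C_{113},C_{333})=-\frac A{h_3}\Big(\frac1w,\ \frac1z,\ -\frac1w-\frac1z\Big).$$
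The Gauss equation $\mathrm{Ric}_{kl}=2\delta_{kl}-\sum_{a,b}C_{kab}C_{lab}$ now gives
$$\mathrm{Ric}=2I-\frac{2A^2}{v^3w^3}\operatorname{diag}\big(w^2,\ v^2-vw+w^2,\ v^2\big).$$

On the dense open set $\{v\ne w\}$ these eigenvalues are distinct, and the first and third determine $v$ and $w$. A local Killing field therefore preserves $v$, $w$ and each $e_k$. So it commutes with each $\partial_k$, and equals $\sum\xi_k\partial_k$ with constant $\xi_k$. Preserving $v$ and $w$ means $\xi_1u_1'=\xi_2u_2'=\xi_3u_3'$. The $u_k'$ are nonconstant functions of different variables, so all $\xi_k$ vanish.

A three-dimensional spiral product has metric $dt^2+a(t)^2g_1+b(t)^2g_2$, with factors of dimensions $(1,1)$ or $(0,2)$. In the first case it has local Killing fields. In the second it has a repeated Ricci eigenvalue everywhere. Both are excluded.

The link of an evolving quadric is foliated by surfaces lying in Lagrangian subspaces. Its cubic form vanishes on their tangent planes, so it has a real linear factor. Our cubic form is
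$$C_0(X_1,X_3)+3X_2^2\,C_1(X_1,X_3),\qquad C_1=C_{221}X_1+C_{223}X_3 ,$$
where $C_0$ is a binary cubic. The linear form $C_1$ vanishes at $(X_1,X_3)=(h_1v,h_3w)$, and there $C_0=2A(w^2-v^2)z^2$.

So for $v\ne w$, the form $C_1$ does not divide $C_0$. As a quadratic in $X_2$, the cubic is then primitive, and $-C_0/(3C_1)$ is not a square. Hence the cubic is irreducible, which excludes evolving quadrics. ∎

## 6. Proof of Theorem E

Since $A_k\ne0$, equation (11) keeps each $u_k$ a positive distance from the roots of $P$. So the $h_k$ are bounded below and $\Phi$ is an immersion. For $k<m$, the variable $s_k$ ranges over $\mathbb R$. Also $u_m''\ge c>0$, so $u_m\to\infty$ at both ends of its interval, and there $h_m|ds_m|\asymp u_m^{-1/2}|du_m|$. Hence the metric $\sum h_k^2ds_k^2$ is complete.

Let $F$ be the unitary matrix with columns $e_k=\partial_k\Phi/h_k$. Its determinant is constant by Theorem A. For $k\ne l$ we have $\partial_l\log h_k=\operatorname{Re}W_l/(u_l-u_k)$, so (13) gives
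$$\partial_le_k=\frac{iA_l}{u_k-u_l}\,e_k+\frac{h_l\overline{W_k}}{h_k(u_k-u_l)}\,e_l .$$
The matrix $F^{-1}\partial_lF$ is skew-Hermitian and trace-free. It therefore equals the matrix $U_l$ of (6) at $t=(A_1,\dots,A_m)$.

Let $D=\operatorname{diag}(a_j)$. Then $D\,\partial_l\Phi=u_l\,\partial_l\Phi-\overline{W_l}\,\Phi$. By (7) and (8), $\langle\Phi,\partial_k\Phi\rangle=W_k$, so $\Phi=\sum_k(W_k/h_k)e_k$. Hence $F^{-1}DF=X$. This proves the three identities at the point $(A_1,\dots,A_m,0)$ of $\Gamma$.

Now let $(t,\lambda)\in\Gamma$ with $\lambda$ real and small, allowing any signs of the $t_k$. The polynomial $P+\lambda$ has simple real roots $a_j(\lambda)$, which still interlace the $u_k(0)$. Apply Theorem A to $P+\lambda$, with initial values satisfying
$$|y_{jk}(0)|^2=|u_k(0)-a_j(\lambda)|,\qquad W_k(0)=\tfrac12u_k'(0)+it_k .$$
These conditions are compatible by (11) and the equations of $\Gamma$. Call the resulting immersion $\Phi^\lambda$.

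The second-order equation in (11) involves only $P'$, so the functions $u_k(s_k)$ are unchanged. Thus $\Phi^\lambda$ has the same domain and metric as $\Phi$. The computation above, applied to $\Phi^\lambda$, proves the three identities at $(t,\lambda)$.

The map $\lambda:\Gamma\to\mathbb C$ is finite and unbranched over $0$. So every irreducible component of $\Gamma$ contains one of the $2^m$ real arcs just considered. The identities are polynomial in $(t,\lambda)$, so they hold on all of $\Gamma$.

Finally, by (13), the second fundamental form of $\Phi^\lambda$ satisfies
$$|\mathrm{II}(\partial_1,\partial_3)|^2=\frac{t_3^2h_1^2+t_1^2h_3^2}{(u_3-u_1)^2}.$$
This is strictly monotone in $\lambda$. So the maps for different values of $\lambda$ do not differ by a Euclidean isometry. ∎
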